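# Amenability of algebras and paradoxical tensor squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elek proved that an affine domain is non-amenable exactly when every one of its bases has a paradoxical decomposition. We replace these decompositions by a single module embedding. In characteristic zero, an arbitrary algebra $R$ is non-amenable if and only if $(R\otimes R)^{n+1}$ embeds in $(R\otimes R)^n$ for some $n$. The analogous statement holds for modules. For cocommutative Hopf algebras the tensor square is unnecessary. In particular, an enveloping algebra in characteristic zero is an Ore domain if and only if it is amenable. In every characteristic, a domain is amenable if and only if its tensor product with the free skew field is an Ore domain.

## 1. Introduction

Algebras are nonzero, unital and associative over a field $K$, and $\otimes=\otimes_K$. Modules are right modules unless stated otherwise. A non-unital algebra may be treated as a module over its unitization. "Subspace" means finite-dimensional subspace.

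For a subspace $V$ of an $R$-module $M$ and $r\in R$, put
$$\partial_rV=\dim\big((V+Vr)/V\big).$$
The module $M$ is **amenable** if, for every finite $Z\subset R$ and every $\varepsilon>0$, some subspace $V$ satisfies $\sum_{z\in Z}\partial_zV<\varepsilon\dim V$. The algebra $R$ is amenable if the module $R_R$ is. For affine domains this agrees with Elek's definition [ALLW].

Call $M$ **linearly paradoxical** if, for some $n'>n\ge1$, right multiplication by some $n'\times n$ matrix over $R$ is an injective map $M^{n'}\to M^n$. For $M=R$, this says that $R$ fails the left **strong rank condition** (SRC). Left Noetherian rings satisfy SRC, and a domain satisfies SRC if and only if it is left Ore [La].

### Previous results

Elek [E1, Theorem 2] proved that three conditions on an affine domain are equivalent: it is amenable; some basis has no paradoxical decomposition; some basis carries an invariant dimension-measure. Ara, Li, Lledó and Wu [ALLW] extended this to arbitrary algebras. In both theorems the paradox is defined piecewise on a basis. It need not be a module map, and a separate decomposition is required for each basis.

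Amenability implies SRC [LÖ, Proposition 2.24]. The converse is false, because the free skew field on two generators is non-amenable ([E2], and [E3, Theorem 4] over any field). The converse is known for special classes:

- group algebras, by Bartholdi and Kielak [B1] (see also [KL]);
- unital Leavitt path algebras and translation algebras [ALLW];
- path algebras and Cohn path algebras of graphs with finitely many vertices [LÖ].

Recently, Greenfeld [G] showed that amenability does not depend on the base field. Bartholdi [B2] characterized amenable cocommutative Hopf algebras and Lie algebras by Følner subcoalgebras.

I know of no earlier characterization by rank conditions that covers all algebras, or all enveloping algebras.

### New results

A **rank function** on an algebra $A$ assigns a number $\operatorname{rk}X\ge0$ to each finitely generated left $A$-module $X$, such that:

- $\operatorname{rk}A=1$;
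- $\operatorname{rk}$ is additive on direct sums;
- $\operatorname{rk}X\le\operatorname{rk}Y$ whenever $X$ embeds in $Y$.

The following is a basis-free form of Elek's three-way equivalence.

**Main Theorem.** *Let $\operatorname{char}K=0$. For any $K$-algebra $R$, the following are equivalent.*

1. *$R$ is amenable.*
2. *$R\otimes R$ satisfies SRC.*
3. *$R\otimes R$ has a rank function.*
4. *$R\otimes S$ satisfies SRC for every algebra $S$ that satisfies SRC.*
5. *$R\otimes S$ satisfies SRC for some non-amenable algebra $S$.*

For example, if $R\otimes R$ is left Noetherian, then $R$ is amenable. A tensor product of two division algebras satisfies SRC exactly when one of them is amenable. The substance of the Main Theorem is the following statement.

**Theorem A.** *Let $\operatorname{char}K=0$. If $M$ is a non-amenable $R$-module and $N$ is a non-amenable $S$-module, then $M\otimes N$ is linearly paradoxical over $R\otimes S$. Moreover, $M$ is non-amenable if and only if $M\otimes M$ is linearly paradoxical over $R\otimes R$.*

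The same construction extends the characteristic-zero Bartholdi–Kielak theorem from groups to Lie algebras.

**Theorem B.** *Let $\operatorname{char}K=0$. A cocommutative Hopf algebra is amenable if and only if it satisfies SRC. In particular, for every Lie algebra $\mathfrak g$, the enveloping algebra $U(\mathfrak g)$ is an Ore domain if and only if it is amenable.*

I do not know whether Theorems A and B hold in positive characteristic. The next theorem holds over every field and needs only two elements. Let $\mathcal D$ be the free skew field over $K$ on countably many variables.

**Theorem C.** *Over any field, an $R$-module $M$ is non-amenable if and only if there are $a,b\in R\otimes\mathcal D$ such that*
$$(M\otimes\mathcal D)^2\to M\otimes\mathcal D,\qquad (u,v)\mapsto ua+vb$$
*is injective. A domain $R$ is amenable if and only if $R\otimes\mathcal D$ is a left Ore domain.*

To prove Theorem A, we construct a linear system with fewer equations than unknowns and no nonzero solution. The unknowns are tensors, so each has a left and a right support. Section 4 uses non-amenability to make these supports "sparse". Section 3 shows that sparse subspaces are nearly independent on the cosets of a few large subgroups. Sylvester's rank inequality then prevents the tensors from cancelling.

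## 2. Preliminaries

**Lemma 1.** *The following hold over any field.*

(a) *It suffices to test amenability on finite subsets of a generating set of $R$.*

(b) *If $M$ is non-amenable, then so is $M^d$, with the same witnesses $Z,\varepsilon$.*

(c) *If $M$ and $N$ are amenable over $R$ and $S$, then $M\otimes N$ is amenable over $R\otimes S$.*

(d) *If $M$ is amenable and $S$ satisfies SRC, then $M\otimes S$ is not linearly paradoxical over $R\otimes S$. In particular, $M$ is not linearly paradoxical.*

*Proof.* (a) Both $\partial_{r+s}V$ and $\partial_{rs}V$ are at most $\partial_rV+\partial_sV$, and $\partial_{\lambda r}V\le\partial_rV$ for $\lambda\in K$.

(b) For $V\subset M^{d-1}\oplus M$, let $V'=V\cap M^{d-1}$ and let $V''$ be the projection of $V$ to $M$. Then $\dim V=\dim V'+\dim V''$ and $\partial_rV\ge\partial_rV'+\partial_rV''$. Now use induction on $d$.

(c) We have $\partial_{r\otimes1}(V\otimes W)=\partial_rV\cdot\dim W$, and symmetrically for $1\otimes s$. Apply (a).

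(d) Suppose an injective $n'\times n$ matrix has entries in $\operatorname{span}(Z)\otimes S$, with $Z$ finite. Put $V^+=V+\sum_{z\in Z}Vz$. The matrix embeds the free left $S$-module $(V\otimes S)^{n'}$ in $(V^+\otimes S)^n$. Thus $n'\dim V\le n\dim V^+$ for all $V$, and amenability gives $n'\le n$. ∎

We will repeatedly use the **supermodularity** of $f(W)=\dim(U\cap W)$:
$$f(W)+f(W')\le f(W\cap W')+f(W+W').$$
Let $(U_x)_{x\in\Omega}$ be a finite family of subspaces, let $\delta>0$, and write $\mathbb E$ for a uniform average. Consider the function
$$W\longmapsto\mathbb E_x\dim(U_x\cap W)-\delta\dim W. \tag{1}$$
It attains its maximum, and every maximizer lies in $\sum_xU_x$. By supermodularity, a sum of two maximizers is a maximizer. Hence there is a unique **largest maximizer**. This is the Harder–Narasimhan argument, which is also used in [B2].

We call the family **$\delta$-sparse** if (1) is never positive. For $C\subset\Omega$, write $U_C=\sum_{x\in C}U_x$.

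## 3. Sparse families are nearly independent on cosets

The first lemma is a version of the scaling theorems of Forster [F] and Bennett–Carbery–Christ–Tao [BCCT]. We include a proof.

**Lemma 2.** *Let $(U_x)$ be $\delta$-sparse over a field of characteristic zero. There are subspaces $U'_x$ of some $\mathbb C^d$ such that $\dim U'_C=\dim U_C$ for all $C\subset\Omega$, and such that their orthogonal projections $P_x$ satisfy*
$$\mathbb E_xP_x\le2\delta I.$$

*Proof.* Identify $U_\Omega$ with $K^d$. The family is defined over a finitely generated subfield $K_0$, and it is $\delta$-sparse over $K_0$. Embed $K_0$ in $\mathbb C$ and extend scalars.

The largest maximizer of (1) over $\mathbb C$ is invariant under $\operatorname{Aut}(\mathbb C/K_0)$, whose fixed field is $K_0$. Its reduced echelon basis is therefore defined over $K_0$. So the maximum is still $0$, and we may assume $K=\mathbb C$.

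Let the columns of $J_x$ be an orthonormal basis of $U_x$. For positive definite $Q$, put
$$F(Q)=\mathbb E_x\log\det(J_x^*QJ_x)-2\delta\log\det Q+\operatorname{tr}Q.$$
We claim that $F$ attains its infimum.

Take a sequence of matrices $Q$ along which $F$ tends to its infimum. Write their eigenvalues as $\mu_1\ge\dots\ge\mu_d$. After passing to a subsequence, corresponding orthonormal eigenbases converge to a basis $e_1,\dots,e_d$. Put
$$W_j=\operatorname{span}(e_j,\dots,e_d),\qquad I_x=\{j:U_x\cap W_j\ne U_x\cap W_{j+1}\}.$$
The projection of $U_x$ onto the coordinates in $I_x$ is an isomorphism, so the corresponding minor of $J_x$ is nonzero. By the Cauchy–Binet formula, there is $\gamma>0$ such that, eventually along the sequence,
$$\det(J_x^*QJ_x)\ge\gamma\prod_{j\in I_x}\mu_j\qquad\text{for all }x.$$

Put $h_0=0$ and $h_j=\max(0,-\log\mu_j)$. These numbers are nondecreasing in $j$. Summation by parts and sparsity give
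$$\mathbb E_x\sum_{j\in I_x}h_j=\sum_j(h_j-h_{j-1})\,\mathbb E_x\dim(U_x\cap W_j)\le\delta\sum_jh_j.$$
Therefore
$$F(Q)\ge\log\gamma+\sum_j\big(\mu_j-2\delta\log\mu_j-\delta h_j\big).$$
Each summand is bounded below, and tends to $+\infty$ as $\mu_j\to0$ or $\mu_j\to\infty$. So the sequence stays in a compact set of positive definite matrices. This proves the claim.

Let $Q$ be a minimizer and put $U'_x=Q^{1/2}U_x$. The orthogonal projection onto $U'_x$ is
$$P_x=Q^{1/2}J_x(J_x^*QJ_x)^{-1}J_x^*Q^{1/2}.$$
For each Hermitian $X$, differentiate $F\big(Q^{1/2}(I+\tau X)Q^{1/2}\big)$ at $\tau=0$. This gives $\mathbb E_xP_x-2\delta I+Q=0$, and the lemma follows. ∎

The next lemma is a form of the Powers–Størmer inequality [PS].

**Lemma 3.** *For positive semidefinite matrices $a,b$, there is an orthogonal projection $\Pi$ with*
$$\operatorname{tr}\big(a^2(I-\Pi)\big)+\operatorname{tr}(b^2\Pi)\le\operatorname{tr}(ab).$$

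*Proof.* Let $\Pi$ be the spectral projection of $a-b$ for $[0,\infty)$. Both $\Pi(a-b)$ and $(b-a)(I-\Pi)$ are positive semidefinite. Hence $\operatorname{tr}(\Pi(a-b)b)\ge0$ and $\operatorname{tr}(a(b-a)(I-\Pi))\ge0$. Add these two inequalities. ∎

For a prime $q$, set
$$m=q^3,\qquad \Omega=\mathbb F_2^{\,q^5},\qquad \delta=2^{-5m}. \tag{2}$$

**Proposition 4.** *For every sufficiently large prime $q$, there is a nonempty list $\mathcal L$ of at most $2^{q^2}$ subgroups of $\Omega$, each of order $2^m$, with the following property. Every $\delta$-sparse family $(U_x)_{x\in\Omega}$ in characteristic zero satisfies*
$$\mathbb E_{L\in\mathcal L}\ \frac1{|\Omega|}\sum_{C\in\Omega/L}\dim U_C\ \ge\ \frac34\,\mathbb E_x\dim U_x.$$

What matters is that the number of subgroups is much smaller than their order, and that $\mathcal L$ does not depend on the dimensions of the $U_x$.

The construction is dual to Trevisan's extractor [T] and uses a Nisan–Wigderson design [NW]. It was suggested by the soundness of that extractor against quantum side information [DPVR], together with the duality between linear extractors and condensers [C]. No result from these papers is needed.

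*Proof.* **Step 1: the subgroups.** Put $\beta=2^{-q/4}$. Choose a map $\varphi:\mathbb F_2^{\mathbb F_q}\to\Omega$ such that
$$|\mathbb E_w\chi(\varphi(w))|\le\beta\quad\text{for every nontrivial character }\chi\text{ of }\Omega. \tag{3}$$
By Hoeffding's inequality, a uniformly random map fails (3) with probability at most $2^{q^5+1}\exp(-2^{q/2-1})$. So $\varphi$ exists for large $q$.

Let $p_1,\dots,p_m$ be the polynomials over $\mathbb F_q$ of degree at most $2$. Let $\Gamma_i\subset\mathbb F_q^2$ be the graph of $p_i$. Two distinct graphs meet in at most two points. A *seed* is a function $s:\mathbb F_q^2\to\mathbb F_2$, so there are $2^{q^2}$ seeds. Define
$$v_i(s)=\varphi\big((s(y,p_i(y)))_{y\in\mathbb F_q}\big),$$
$$B_i(s)=\operatorname{span}\{v_j(s'):\ j<i,\ s'=s\text{ outside }\Gamma_i\}.$$
Each $j$ contributes at most four vectors, so $|B_i(s)|\le2^{4m}$. We also have:

$(*)$ Conditioned on the values of a uniform seed outside $\Gamma_i$, the subgroup $B_i(s)$ is fixed, and $v_i(s)=\varphi(w)$ with $w$ uniform.

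Call $s$ *good* if $v_i(s)\notin B_i(s)$ for all $i$. Expand the indicator function of $B_i(s)$ in characters. Then (3) and $(*)$ give
$$\Pr[v_i(s)\in B_i(s)]\le2^{4m-q^5}+\beta.$$
So at least half of the seeds are good when $q$ is large. For a good seed, the vectors $v_1(s),\dots,v_m(s)$ are independent. Let $\mathcal L$ be the list of their spans $L_s$, indexed by the good seeds.

**Step 2: small overlaps.** By Lemma 2, we may assume that $U_x\subset\mathbb C^d$ and $\mathbb E_xP_x\le2\delta I$. Put $u=\mathbb E_x\dim U_x$. For a subgroup $B$ with $|B|\le2^{4m}$ and for $v\in\Omega$, define
$$a_B(x)=\big(\mathbb E_{b\in B}P_{x+b}\big)^{1/2},\qquad \eta(B,v)=\mathbb E_x\operatorname{tr}\big(a_B(x)a_B(x+v)\big)\ge0.$$

Let $\bar a=\mathbb E_xa_B(x)$. Since $\mathbb E_x(a_B(x)-\bar a)^2\ge0$, we have
$$\bar a^2\le\mathbb E_xa_B(x)^2\le2\delta I.$$
Also $\operatorname{rank}a_B(x)\le|B|\operatorname{tr}a_B(x)^2$. By Cauchy–Schwarz, this gives $\operatorname{tr}a_B(x)\le|B|^{1/2}\operatorname{tr}a_B(x)^2$. Hence, for large $q$,
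$$\operatorname{tr}\bar a^2\le\sqrt{2\delta}\,\operatorname{tr}\bar a\le\sqrt{2\delta|B|}\;u\le\beta u.$$

Write $a_B(x)=\sum_\chi\chi(x)\hat a_\chi$. The coefficients are Hermitian, and the coefficient of the trivial character is $\bar a$. Orthogonality of characters gives
$$\eta(B,v)=\sum_\chi\chi(v)\operatorname{tr}\hat a_\chi^2,\qquad \sum_\chi\operatorname{tr}\hat a_\chi^2=u.$$
Put $\eta_i(s)=\eta(B_i(s),v_i(s))$. By (3) and $(*)$, the average over all seeds satisfies
$$\mathbb E_s\eta_i(s)\le2\beta u. \tag{4}$$

**Step 3: from overlaps to dimensions.** Fix a good seed and omit it from the notation. Let $\|\cdot\|$ be the Hilbert–Schmidt norm.

Translation by $v_i$ pairs off the cosets of $B_i$. Apply Lemma 3 to the two values of $a_{B_i}$ on each pair. We obtain orthogonal projections $\Pi_i(x)$, depending only on $x+B_i$, such that
$$\Pi_i(x)+\Pi_i(x+v_i)=I$$
and
$$\mathbb E_x\|(I-\Pi_i(x))P_x\|^2=\mathbb E_x\operatorname{tr}\big((I-\Pi_i(x))\,a_{B_i}(x)^2\big)\le\eta_i. \tag{5}$$

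Put $G_x=\Pi_1(x)\Pi_2(x)\cdots\Pi_m(x)$. For every coset $C$ of $L_s$,
$$\sum_{x\in C}G_x^*G_x=I.$$
To see this, sum successively over translation by $v_1,v_2,\dots,v_m$. At stage $i$, the factors $\Pi_j$ with $j>i$ are unchanged, because $v_i\in B_j$. The two middle factors $\Pi_i(x)$ and $\Pi_i(x+v_i)$ add up to $I$.

Let $P_C$ be the orthogonal projection onto $U_C$. Then
$$\dim U_C=\sum_{x\in C}\|G_xP_C\|^2\ge\sum_{x\in C}\|G_xP_x\|^2. \tag{6}$$
The identity $I-\Pi_1\cdots\Pi_m=\sum_i\Pi_1\cdots\Pi_{i-1}(I-\Pi_i)$ gives
$$\|G_xP_x\|^2\ge\|P_x\|^2-2\|P_x\|\sum_i\|(I-\Pi_i(x))P_x\|.$$
Combining this with (5), (6) and Cauchy–Schwarz, we obtain
$$\frac1{|\Omega|}\sum_{C\in\Omega/L_s}\dim U_C\ge u-2\sqrt u\sum_{i=1}^m\sqrt{\eta_i(s)}.$$
At least half of the seeds are good. So by (4), the average of $\eta_i$ over the good seeds is at most $4\beta u$. The average of the right side over the good seeds is therefore at least $(1-4m\sqrt\beta)\,u$. This is at least $3u/4$ for large $q$. ∎

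## 4. Making families sparse

Let $\Lambda=K[t]/(t^e)$. For a finite-dimensional $\Lambda$-module $V$, let $\nu(V)$ be its number of cyclic summands. This equals both $\dim\ker(t|_V)$ and the minimal number of generators of $V$. Hence $\nu$ is monotone, and subadditive on sums. All dimensions are still taken over $K$.

**Definition.** Let $k\ge0$ be an integer, $0<c\le1$ and $\kappa\ge0$. A **$(k,c,\kappa)$-expander** is a $\Lambda$-module $E$, with $\Lambda$-automorphisms $z_1,\dots,z_{2^k}$ acting on the right, such that every finite-dimensional submodule $V$ with $\dim V>\kappa\nu(V)$ satisfies
$$\max_i\partial_{z_i}V\ge c\dim V.$$

Theorem A needs only the case $\Lambda=K$, $\kappa=0$. The general case is used for Theorem B.

A *random word of length $\ell$* is a product of $\ell$ independent factors. Each factor is $1$ with probability $1/2$, and otherwise is $z_i$ for a uniformly chosen $i$. The next proof linearizes the evolving-set argument of Morris and Peres [MP].

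**Lemma 5.** *There is $\rho=\rho(k,c)\in(0,1)$ with the following property. If $g$ is a random word of length $\ell$, $V$ is a finite-dimensional submodule and $W$ is a subspace, then*
$$\mathbb E\dim(Vg\cap W)\le\rho^\ell\sqrt{\dim V\dim W}+2^\ell\kappa\nu(V).$$

*Proof.* The function $\psi(\theta)=\frac12(\sqrt{1-\theta}+\sqrt{1+\theta})$ is strictly decreasing on $[0,1]$, with $\psi(0)=1$. Put $\rho=1-2^{-k}(1-\psi(c))$.

Fix $W$ and denote the left side by $f_\ell(V)$. This is a supermodular function of $V$. The bound is clear if $\ell=0$ or if $\dim V\le\kappa\nu(V)$. Otherwise, conditioning on the first factor gives
$$f_\ell(V)=\mathbb E_i\frac{f_{\ell-1}(V)+f_{\ell-1}(Vz_i)}2\le\mathbb E_i\frac{f_{\ell-1}(V\cap Vz_i)+f_{\ell-1}(V+Vz_i)}2.$$
Put $\theta_i=\partial_{z_i}V/\dim V$. The two submodules on the right have dimensions $(1\mp\theta_i)\dim V$, and each has $\nu\le2\nu(V)$. Some $\theta_i$ is at least $c$, so $\mathbb E_i\psi(\theta_i)\le\rho$. Induction on $\ell$ finishes the proof. ∎

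**Choice of parameters.** Given $k$ and $c$, fix a prime $q$ for which Proposition 4 holds and, with $\ell=q^4$ and the notation (2),
$$8(k+1)\le q,\qquad 64\rho^\ell\le\delta,\qquad 32\cdot2^{q^2}\le2^m. \tag{7}$$
Every sufficiently large prime works. The choice does not depend on $e$.

A random word of length $\ell$ is specified by $(k+1)\ell$ uniform bits. Use eight disjoint blocks of coordinates of $x\in\Omega$ to define words $g_1(x),\dots,g_8(x)$. For uniform $x$, these are independent random words of length $\ell$.

**Lemma 6.** *Let $(U_x)_{x\in\Omega}$ be finite-dimensional submodules of a $(k,c,\kappa)$-expander $E$. Put $u=\mathbb E_x\dim U_x$, and assume*
$$2^{\ell+4}\kappa\sum_x\nu(U_x)\le u. \tag{8}$$
*Then there are subspaces $Y_1,\dots,Y_8$ such that, for each $a$, the images of the spaces $U_xg_a(x)^{-1}$ in $E/Y_a$ form a $\delta$-sparse family. The average dimensions $u_a$ of these eight families satisfy $\sum_au_a\ge6u$.*

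*Proof.* Put $\phi_a(Y)=\mathbb E_x\dim(U_xg_a(x)^{-1}\cap Y)$. Let $Y_a$ be the largest maximizer of $\phi_a(Y)-\delta\dim Y$.

For $W\supset Y_a$, the images meet $W/Y_a$ in average dimension
$$\phi_a(W)-\phi_a(Y_a)\le\delta\dim(W/Y_a).$$
So they form a $\delta$-sparse family, and $u_a=u-\phi_a(Y_a)$.

Comparison with $Y=0$ gives $\dim Y_a\le u/\delta$. The automorphism $1+t$ preserves every $U_xg_a(x)^{-1}$, so it preserves $Y_a$. Thus $Y_a$ is a submodule of $\sum_xU_xg_a(x)^{-1}$, and $\nu(Y_a)\le\sum_x\nu(U_x)$.

Any subspaces $X_1,\dots,X_8$ satisfy
$$\sum_a\dim X_a=\dim\sum_aX_a+\sum_a\dim\Big(X_a\cap\sum_{b<a}X_b\Big).$$
Apply this to $X_a=U_x\cap Y_ag_a(x)$ and average over $x$:
$$\sum_a\phi_a(Y_a)\le u+\sum_a\mathbb E_x\dim\Big(Y_ag_a(x)\cap\sum_{b<a}Y_bg_b(x)\Big).$$
In the $a$-th term, condition on the words $g_b$ with $b<a$. By Lemma 5, (7) and (8), that term is at most
$$\rho^\ell\sqrt8\,u/\delta+2^\ell\kappa\nu(Y_a)\le u/16+u/16.$$
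Hence $\sum_a\phi_a(Y_a)\le2u$, and so $\sum_au_a\ge6u$. ∎

## 5. The linear system and Theorem A

A tensor $T\in E\otimes E'$ has smallest subspaces $V\subset E$ and $V'\subset E'$ with $T\in V\otimes V'$. These are its left and right *supports*. Both have dimension $\operatorname{rank}T$.

Let $E,E'$ be $(k,c,\kappa)$-expanders, with words $g_a(x)$ and $g'_a(x)$ as above. Consider the following equations in unknowns $T_x\in E\otimes E'$, $x\in\Omega$:
$$\sum_{x\in C}T_x\big(g_a(x)^{-1}\otimes g'_a(x)^{-1}\big)=0\qquad(1\le a\le8,\ L\in\mathcal L,\ C\in\Omega/L). \tag{9}$$
There are $|\Omega|$ unknowns. By (7), the number of equations is at most
$$8\cdot2^{q^2}\,|\Omega|/2^m\le|\Omega|/4.$$

**Proposition 7.** *Let $\operatorname{char}K=0$, and let $(T_x)$ solve (9). Suppose that the left supports $(V_x)$ and the right supports $(V'_x)$ are both families of submodules satisfying (8). Then every $T_x$ is zero.*

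*Proof.* Put $u=\mathbb E_x\operatorname{rank}T_x$, and fix one equation of (9).

The block-diagonal tensor $\bigoplus_{x\in C}T_x$ is nondegenerate in $(\bigoplus_{x\in C}V_x)\otimes(\bigoplus_{x\in C}V'_x)$. The left side of the equation is its image under the tensor product of the two surjections
$$\bigoplus_{x\in C}V_x\to\sum_{x\in C}V_xg_a(x)^{-1},\qquad \bigoplus_{x\in C}V'_x\to\sum_{x\in C}V'_xg'_a(x)^{-1}.$$
This image is zero, so Sylvester's rank inequality gives
$$\dim\sum_{x\in C}V_xg_a(x)^{-1}+\dim\sum_{x\in C}V'_xg'_a(x)^{-1}\le\sum_{x\in C}\operatorname{rank}T_x. \tag{10}$$

Apply Lemma 6 to both families, obtaining numbers $u_a$ and $u'_a$. Passing to the quotients in that lemma can only decrease the left side of (10). Now sum (10) over $C\in\Omega/L$, divide by $|\Omega|$, and average over $L\in\mathcal L$. Proposition 4 yields
$$\tfrac34(u_a+u'_a)\le u.$$
Summing over the eight values of $a$ gives $9u\le8u$. Hence $u=0$. ∎

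**Proof of Theorem A.** By Lemma 1(b), $E=M^2$ is non-amenable over $R$, and hence over $M_2(R)$. The algebra $M_2(R)$ is generated by the invertible matrices
$$\begin{pmatrix}1&r\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\r&1\end{pmatrix}\qquad(r\in R).$$
By Lemma 1(a), finitely many of these make $E$ a $(k,c,0)$-expander over $\Lambda=K$. The same holds for $E'=N^2$. By padding the lists with identity matrices and decreasing $c$, we may use the same $k$ and $c$ for both.

Condition (8) is automatic, because $\kappa=0$. So (9) has only the zero solution. Now $E\otimes E'=(M\otimes N)^4$, and each $g_a(x)^{-1}\otimes g'_a(x)^{-1}$ acts by a $4\times4$ matrix over $R\otimes S$. The left sides of (9), padded with zeros, therefore define an injection
$$(M\otimes N)^{4|\Omega|}\longrightarrow(M\otimes N)^{|\Omega|}$$
given by a matrix over $R\otimes S$.

For the last assertion, take $N=M$. The converse direction follows from Lemma 1(c) and (d). ∎

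**Proof of the Main Theorem.** Theorem A gives (2)⇒(1) and (5)⇒(1). Lemma 1(d) gives (1)⇒(4). For (4)⇒(5), take $S$ to be the free skew field on two generators, which is non-amenable [E3, Theorem 4]. The implication (3)⇒(2) is immediate.

For (1)⇒(3), we use the construction of Rowen and Elek [E1, §3.2]. The algebra $A=R\otimes R$ is amenable by Lemma 1(c). Choose a net of nonzero subspaces $V_i$ with $\partial_rV_i/\dim V_i\to0$ for all $r\in A$. Choose an ultrafilter $\mathcal U$ containing the tails of the net. For $X=\sum_jAx_j$, put
$$\operatorname{rk}X=\lim_{\mathcal U}\frac{\dim\sum_jV_ix_j}{\dim V_i}.$$
If finitely many elements $y_h=\sum_jr_{hj}x_j$ are given, then
$$\dim\sum_hV_iy_h\le\dim\sum_jV_ix_j+\sum_{h,j}\partial_{r_{hj}}V_i.$$
So $\operatorname{rk}$ is independent of the generators and monotone under embeddings. It is clearly additive on direct sums, and $\operatorname{rk}A=1$. ∎

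## 6. Proof of Theorem B

Amenability implies SRC by Lemma 1(d). Let $H$ be a non-amenable cocommutative Hopf algebra. We show that $H$ fails SRC.

**Step 1: reduction to algebraically closed $K$.** Every subspace of $H\otimes\overline K$ is defined over a finite extension $K'$ of $K$. As an $H$-module, $H\otimes K'$ is a finite direct sum of copies of $H$. For $z\in H$, the ratio $\partial_zV/\dim V$ is unchanged by extending scalars from $K'$ to $\overline K$, or by restricting them from $K'$ to $K$. By Lemma 1(b), $H\otimes\overline K$ is therefore non-amenable over $\overline K$.

Conversely, a matrix witnessing failure of SRC for $H\otimes\overline K$ has entries in some $H\otimes K'$ with $K'/K$ finite. Restriction of scalars then shows that $H$ fails SRC.

So assume $K=\overline K$. By the Cartier–Gabriel–Kostant theorem [Mo, 5.6.4–5.6.5], $H$ is generated as an algebra by its group-like and primitive elements. By Lemma 1(a), there are a finite set $Z$ of such elements and $b\in(0,1]$ such that
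$$\dim\Big(W+\sum_{z\in Z}Wz\Big)\ge(1+b)\dim W\quad\text{for every subspace }W\subset H. \tag{11}$$

**Step 2: an expander.** Let $E=H\otimes\Lambda$, where $e$ will be chosen later. Let $z_1,\dots,z_{2^k}$ list the group-like members of $Z$ and the elements $\exp(tp)$ for primitive $p\in Z$, padded with $1$'s. These are group-like units of the Hopf $\Lambda$-algebra $E$. They act on $E$ by right multiplication.

For a finite-dimensional submodule $V\subset E$ and $0\le j<e$, let $V_j\subset H$ be the space of $t^j$-coefficients of elements of $V\cap t^jE$. Then
$$V_0\subset\dots\subset V_{e-1},\qquad\sum_j\dim V_j=\dim V,\qquad\dim V_{e-1}=\nu(V).$$
Put $V^+=V+\sum_iVz_i$. Since $\exp(tp)-1\equiv tp\pmod{t^2}$, we have
$$(V^+)_j\supset V_{j-1}+\sum_{z\in Z}V_{j-1}z\qquad(1\le j<e).$$
By (11),
$$\dim V^+\ge(1+b)(\dim V-\nu(V)).$$
If $\dim V>(4/b)\nu(V)$, the right side is at least $(1+b/2)\dim V$. Thus $E$ is a $(k,c,\kappa)$-expander with
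$$c=2^{-k-1}b,\qquad\kappa=4/b.$$

These parameters do not depend on $e$. Fix $q$, $\ell$ and $\Omega$ as in Section 4, and then fix an even integer
$$e\ge2^{\ell+5}\kappa|\Omega|.$$

**Step 3: turning elements into tensors.** Put $\omega=\sum_{i+j=e-1}t^i\otimes t^j$. This element is central in $E\otimes_KE$, and it is annihilated by $t\otimes1-1\otimes t$. Multiplication by $\omega$ therefore induces a map
$$\iota:E\otimes_\Lambda E\to E\otimes_KE.$$
Put $\tau=\iota\circ\Delta$. For every group-like $g\in E$,
$$\tau(yg)=\tau(y)(g\otimes g). \tag{12}$$

Suppose that $y\in E$ has degree less than $e/2$ in $t$. Write
$$\Delta y=\sum_{\alpha,\beta}f_{\alpha\beta}(t)\,h_\alpha\otimes h_\beta,$$
where the $h_\alpha\in H$ are linearly independent and $\deg f_{\alpha\beta}<e/2$. Then
$$\tau(y)=\sum_{\beta}\sum_{j=0}^{e-1}\Big(\sum_\alpha h_\alpha f_{\alpha\beta}\,t^{e-1-j}\Big)\otimes h_\beta t^j.$$
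So the left support of $\tau(y)$ is the $\Lambda$-span of the columns of the matrix $f=(f_{\alpha\beta})$. Symmetrically, the right support is the $\Lambda$-span of its rows.

Let $r$ be the rank of $f$ over $K(t)$. Let $t^{d_1},\dots,t^{d_r}$ be the nonzero entries of its Smith form over $K[[t]]$. A nonzero $r\times r$ minor has degree at most $re/2$, and hence $t$-adic valuation at most $re/2$. Therefore $\sum_id_i\le re/2$, and
$$\operatorname{rank}\tau(y)=\sum_i\max(e-d_i,0)\ge re/2.$$
In particular, $\tau(y)=0$ forces $y=0$. Moreover, both supports of $\tau(y)$ satisfy
$$\nu\le r\le\frac2e\operatorname{rank}\tau(y). \tag{13}$$

**Step 4: the embedding.** Consider the map
$$(y_x)_{x\in\Omega}\longmapsto\Big(\sum_{x\in C}y_xg_a(x)^{-1}\Big)_{a,L,C},$$
where each $y_x\in E$ has degree less than $e/2$, and $a,L,C$ range as in (9). This is a homomorphism of free left $H$-modules. Its source has rank $e|\Omega|/2$, and its target has rank at most $e|\Omega|/4$.

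Let $(y_x)$ lie in the kernel. By (12), the tensors $T_x=\tau(y_x)$ solve (9) with $E'=E$. Their supports are submodules, and they satisfy (8) by (13) and the choice of $e$. Proposition 7 gives $T_x=0$, so $y_x=0$ for all $x$. Thus $H$ fails SRC.

Finally, $U(\mathfrak g)$ is a domain by the Poincaré–Birkhoff–Witt theorem. It therefore satisfies SRC exactly when it is left Ore. The antipode interchanges the left and right Ore conditions. ∎

## 7. Proof of Theorem C

We use the description of noncommutative rank due to Cohn and to Fortin and Reutenauer [FR], in the following form.

> Let $A_1,\dots,A_d$ be $p\times p'$ matrices over $K$, and let $x_1,\dots,x_d$ be distinct free generators of $\mathcal D$. The rows of $\sum_iA_ix_i$ are left independent over $\mathcal D$ if and only if $\dim\sum_iUA_i\ge\dim U$ for every subspace $U\subset K^p$.

If $M$ is amenable, then no pair $a,b$ as in the theorem exists, by Lemma 1(d).

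Suppose that $M$ is non-amenable. There are a finite set $Z\ni1$ and $\varepsilon>0$ with $\dim\sum_{z\in Z}Vz\ge(1+\varepsilon)\dim V$ for all $V$. Replacing $Z$ by a power of itself, we obtain $z_1,\dots,z_d$ with
$$\dim\sum_iVz_i\ge2\dim V\quad\text{for all }V.$$
Take distinct free generators $x_1,y_1,\dots,x_d,y_d$ of $\mathcal D$, and put
$$a=\sum_iz_i\otimes x_i,\qquad b=\sum_iz_i\otimes y_i.$$

Fix a subspace $V\subset M$. On $(V\otimes\mathcal D)^2$, the map $(u,v)\mapsto ua+vb$ is left $\mathcal D$-linear. Its matrix is $\sum_i(A_ix_i+B_iy_i)$, where $(v,v')A_i=vz_i$ and $(v,v')B_i=v'z_i$.

Let $U\subset V^2$ have coordinate projections $U_1,U_2$. Then
$$\dim\sum_i(UA_i+UB_i)=\dim\sum_i(U_1+U_2)z_i\ge2\dim(U_1+U_2)\ge\dim U.$$
So the map is injective on $(V\otimes\mathcal D)^2$. These spaces exhaust $(M\otimes\mathcal D)^2$, which proves the first assertion.

For the second assertion, recall that $\mathcal D$ embeds in the Malcev–Neumann series ring $K((F))$ of an ordered free group $F$ [Le]. Hence $R\otimes\mathcal D$ embeds in $R((F))$. If $R$ is a domain, then so is $R((F))$, by comparison of leading terms. Thus $R\otimes\mathcal D$ is a domain. A domain fails the left Ore condition exactly when it has two left independent elements, so the first assertion completes the proof. ∎
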